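\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{The signature of homoclinic motion that survives the
semiclassical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The widths of wavefunctions localized on an unstable periodic orbit
oscillate with the actions of its homoclinic orbits, and numerical
evidence has suggested that the effect persists as $\hbar\to0$.
In this Letter, we determine what does persist in smooth systems.
Let $m$ be the highest order of contact between the stable and unstable
manifolds along a finite set of homoclinic orbits. Under two explicit
conditions on the tangencies, we prove that the least width of a state
localized on these orbits and the periodic one is asymptotically
$\pi\hbar\lambda/(m|\ln\hbar|)$, with $\lambda$ the Lyapunov exponent.
A tangency thus improves on the usual optimal scar functions by exactly
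the factor $m$. For quantum maps we also obtain the oscillation in closed
form. Its relative amplitude is of order $\hbar^{1/(m+1)}/|\ln\hbar|$,
so that it vanishes in the limit.
\end{abstract}
\maketitle

Unstable periodic orbits (POs) mark the quantum mechanics of chaotic
systems both in the density of levels \cite{Gutzwiller} and, as scars, in
the eigenfunctions \cite{Heller}. The second effect is conveniently probed
with scar functions, which average a packet launched on the PO over times
up to the Ehrenfest time \cite{Polavieja,VC,VS}. With the best averaging
window their width in energy is, to leading order,
\begin{equation}
 \sigma_{\rm sc}=\pi\hbar\lambda/|\ln\hbar| ,
 \label{eq:sc}
\end{equation}
where $\lambda$ is the Lyapunov exponent. Eswarathasan and Nonnenmacher
\cite{EN} proved that this width is reached by states concentrating on any
hyperbolic PO of a smooth system with two degrees of freedom. To our
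knowledge, smaller widths with full concentration have been obtained only
in integrable systems, where the stable and unstable manifolds coincide
\cite{CdVP}. Lower bounds of the order of (\ref{eq:sc}), with an
unspecified constant, are known for states that stay near the PO \cite{BZ}.

At longer times probability returns to the PO along homoclinic orbits
\cite{Ozorio,Tomsovic}. Wisniacki, Vergini, Benito, and Borondo \cite{WVBB}
found numerically, in the stadium billiard, that
$\sigma_{\rm rel}=(\sigma-\sigma_{\rm sc})/\sigma_{\rm sc}$ oscillates with
the primary homoclinic actions as frequencies. Their data indicated an
amplitude that stays constant as $\hbar\to0$. Later work found scars on the
homoclinic orbits themselves \cite{WVBB2}, and derived semiclassically the
contribution of transverse homoclinic orbits to the moments of the energy
\cite{VSRBB} and to the autocorrelation function \cite{Vergini}.

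In this Letter, we prove that the homoclinic motion can change the width at
leading order, but that it does so through the order of contact of the
manifolds and not through the actions. We find the exact asymptotic minimum
of the width over all states localized on a PO and finitely many of its
homoclinic orbits, so that the answer depends on no particular
construction. We then compute the oscillation of Ref.~\cite{WVBB} for
quantum maps, for every finite order of contact, and show that it dies out.

Two earlier results on tangencies are close to ours. Classically, Cao,
Luzzatto, and Rios \cite{CLR} bounded the Lyapunov exponents of a horseshoe
with a quadratic tangency, allowing for the loss of half the expansion.
Quantum mechanically, Bony, Fujii\'e, Ramond, and Zerzeri \cite{BFRZ} showed
that tangencies of finite order bring the resonances of a hyperbolic
equilibrium closer to the real axis. For a PO we need in addition to control
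an unbounded number of passages through the tangency, at scales both above
and below the quantum cell.

Our model is a smooth area-preserving map $F$; flows are treated afterwards.
Let $A$ be a fixed point with multipliers $e^{\pm\lambda}$. Near $A$ there
are canonical coordinates in which \cite{Moser}
\begin{equation}
 F(x,p)=\bigl(xe^{\Lambda(xp)},\,pe^{-\Lambda(xp)}\bigr),
 \qquad\Lambda(0)=\lambda .
 \label{eq:nf}
\end{equation}
By iteration they extend around any finite arc of the unstable manifold
$W^u$, which is then parametrized by $x$. They extend separately around the
stable manifold $W^s$, parametrized by $p$. A \emph{circuit} $\Gamma$
consists of $A$ and a finite, nonempty set of homoclinic orbits. On the
$j$th orbit we pick a point ${\rm h}_j$, and canonical coordinates
$(y,\eta)$ centered on it in which $W^s$ is $\eta=0$ and $W^u$ is
\begin{equation}
 \eta=V_j'(y)=v_jy^{m_j}+O(y^{m_j+1}),\qquad v_j\ne0 .
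 \label{eq:contact}
\end{equation}
Thus $m_j=1$ at a crossing, and $m_j=2$ at the tangency where a pair of
homoclinic orbits is born. We put $m=\max m_j$. The parameters of the points
of $W^u$ and $W^s$ with coordinate $y$ are denoted by $x_j(y)$ and $p_j(y)$.
An omitted argument means $y=0$.

Two conditions on the tangencies will appear. The circuit is
\emph{nonresonant} if
\begin{equation}
 x_j'\,p_i+e^{\lambda n}x_l\,p_j'\neq0
 \label{eq:nonres}
\end{equation}
for all integers $n$, all $i$ and $l$, and all $j$ with $m_j\ge2$. This
excludes a countable set of values of the invariants. At a resonance,
elliptic POs can accumulate on $\Gamma$ \cite{DGG}. The $j$th orbit is
\emph{blocked} if $m_j$ is even and $v_jx_j'p_j$ and $v_jx_jp_j'$ are both
positive. For this one of the four combinations of signs, no nearby
trajectory can keep repeating the excursion. A circuit without tangencies
is always nonresonant and has no blocked orbit.

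The quantum map $U$ is unitary. Near $\Gamma$ it is a Fourier integral
operator associated with $F$ \cite{Zworski}, that is, it has a WKB kernel.
Nothing is assumed elsewhere. We set $t_E=|\ln\hbar|/\lambda$, and define
the width of a state at quasienergy $\theta$ by
\begin{equation}
 \sigma=\|(U-e^{i\theta})\psi\|/\|\psi\| .
\end{equation}
In these units $\sigma_{\rm sc}=\pi/t_E$. A family of normalized states is
\emph{localized on} $\Gamma$ if its Husimi weight outside each fixed
neighborhood of $\Gamma$ is $o(1/t_E)$. Scar functions qualify, since their
weight away from $A$ is $O(t_E^{-3})$. Our main result is as follows.

\emph{(I) Let $\theta$ depend on $\hbar$ in any way. (a) If $\Gamma$ is
nonresonant, every family localized on $\Gamma$ satisfies
\begin{equation}
 \liminf_{\hbar\to0}\,\sigma/\sigma_{\rm sc}\ge 1/m .
 \label{eq:main}
\end{equation}
(b) If some orbit of order $m$ is not blocked, there is a family localized
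on $\Gamma$ with $\sigma/\sigma_{\rm sc}\to1/m$. Its Husimi distribution
tends to the point mass at $A$.}

For $m\ge2$, these states concentrate completely on the PO and are $m$
times narrower than those of Refs.~\cite{VS,EN}. For $m=1$, (a) already
shows that $\sigma_{\rm rel}$ cannot oscillate around zero with constant
amplitude, however the localized states are built.

The proof starts from the propagator between two homoclinic excursions.
Below, $c$ and $C$ are positive constants, and ``negligible'' means
$O(\hbar^\infty)$. Let $\chi$ be the anti-Wick quantization of a smooth
function with values in $[0,1]$ and equal to $1$ near $\Gamma$. We take this
function to be a sum of cutoffs: one to a small box around $A$, and one to a
small cell around each point of $\Gamma$ outside the box. The ${\rm h}_j$
are chosen as the last points before the orbits enter the box. Put
$M=\chi U$. Following Refs.~\cite{Anantharaman,NZ}, we expand $M^T$, with
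$T=O(t_E)$, into products of the individual cutoffs. There are at most
$\hbar^{-C}$ products, and those containing a classically forbidden step
are negligible. We call the others \emph{itineraries}, and cut them into
\emph{legs} at each visit to the cell of an ${\rm h}_j$.

A \emph{complete} leg goes from ${\rm h}_i$ through the box to ${\rm h}_j$
in $n$ steps. Up to a constant phase and a negligible operator, its kernel
between the two $y$ representations is
\begin{align}
 K(y',y)&=\Bigl(\frac{\epsilon}{2\pi\hbar}\Bigr)^{1/2}a(y',y)\,
   e^{i[V_j(y')+\epsilon\varphi(y',y)]/\hbar},
 \label{eq:K}\\
 \varphi&=x_j(y')\,p_i(y)+O(n\epsilon),\qquad\epsilon=e^{-\lambda n}.
 \label{eq:phi}
\end{align}
Here $a$ has compact support, each of its derivatives is bounded by a power
of $n$, and (\ref{eq:phi}) holds with all derivatives. The same formula
holds for an \emph{end} leg, which starts or finishes in the box. In the
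first case one uses the $p$ representation, with $p_i(y)=y$. In the second
one uses the $x$ representation, with $x_j(y')=y'$ and $V_j=0$.

To see this, note that a trajectory of (\ref{eq:nf}) from
$(x_{\rm in},p_{\rm in})$ to $(x_{\rm out},p_{\rm out})$ conserves $I=xp$,
and that $I=x_{\rm out}p_{\rm in}e^{-n\Lambda(I)}$. The implicit function
theorem gives
\begin{equation}
 \frac{x_{\rm in}}{x_{\rm out}}=\frac{p_{\rm out}}{p_{\rm in}}
 =\epsilon\,[1+O(n\epsilon\,x_{\rm out}p_{\rm in})],
 \label{eq:cross}
\end{equation}
with all derivatives; this is the usual cross form \cite{DGG}. By area
preservation, $\eta=-p_i'(y)x_{\rm in}+O(x_{\rm in}^2)$ at the start and
$\eta'-V_j'(y')=x_j'(y')p_{\rm out}+O(p_{\rm out}^2)$ at the end.
Integrating $\eta'dy'-\eta\,dy$ gives the phase in (\ref{eq:K}).
For the amplitude we propagate the WKB state of the line $y={\rm const}$,
treating $y$ as a spectator coordinate. By (\ref{eq:cross}) its images are
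graphs over $x$ with bounded derivatives, on which $F^{-1}$ contracts.
Under these conditions, Proposition~4.1 of Ref.~\cite{NZ} gives a full
expansion in $\hbar$, valid for $n=O(t_E)$. Its leading term is the Van
Vleck amplitude times the cutoffs along the trajectory and a smooth phase
factor. The derivatives of all its terms are bounded by the square root of
the Jacobian, here $\epsilon^{1/2}$, times powers of $n$.

We want all complete legs to be long, without spoiling these bounds. The
cell of ${\rm h}_j$ is therefore given a small fixed width in $y$, and its
cutoff is given a factor $\kappa_1(e^{\lambda N}[\eta-V_j'(y)])$. Here
$\kappa_1$ is a fixed bump function and $N$ is large. Complete legs then
have $n\ge N-C$. We assign the factor to the leg that ends in the cell,
where it reads $\kappa_1(e^{\lambda N}\epsilon\,\partial_{y'}\varphi)$.
For $n\ge N-C$ its derivatives are bounded uniformly in $N$. Hence, once
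$\hbar$ is small, the constants in the bounds on $a$ do not depend on $N$.

Consider now consecutive legs $0,\ldots,k$, all with $n_j\ge N-C$. From here
on, the index of $V_j$ and $m_j$ refers to the junction between legs $j-1$
and $j$. The kernel of the product is an integral over $y_1,\ldots,y_k$,
whose phase $\Phi$ satisfies
\begin{align}
 \partial_j\Phi&=V_j'(y_j)+G_j, \label{eq:grad}\\
 G_j&=\epsilon_{j-1}\partial_{y'}\varphi_{j-1}(y_j,y_{j-1})
      +\epsilon_j\partial_y\varphi_j(y_{j+1},y_j).\nonumber
\end{align}
The function $G_j$ and its derivatives are $O(\mu_j)$, where
$\mu_j=\max(\epsilon_{j-1},\epsilon_j)$. The key estimate is that, if
\begin{equation}
 |G_j|\ge c\mu_j\quad\text{whenever }m_j\ge2,
 \label{eq:G}
\end{equation}
then the kernel of the product is bounded by
\begin{equation}
 \hbar^{-1/2}(\epsilon_0\epsilon_k)^{(m-1)/4m}
 \prod_{j=0}^k Cn_j^C\,\epsilon_j^{1/2m}.
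 \label{eq:chain}
\end{equation}

To prove it, we introduce the classical scale $r_j=\mu_j^{1/m_j}$ and the
Fresnel length
\begin{equation}
 \ell_j=\min\bigl\{(\hbar/r_j^{m_j-1})^{1/2},\ \hbar^{1/(m_j+1)}\bigr\}.
\end{equation}
Put $D_j=\ell_j\partial_j$, $\omega_j=D_j\Phi/\hbar$, and
$\langle\omega\rangle=(1+\omega^2)^{1/2}$. We first check that every
$D$-derivative of $\omega_j$ is $O(\langle\omega_j\rangle)$. Since
$\ell_j^2\mu_j\le\hbar r_j$, the term $G_j$ contributes $O(\sqrt{r_ir_j})$
to any derivative containing $D_i$, with $|i-j|\le1$, and nothing to the
others. The term $V_j'$ contributes at most
$C\ell_j^2(|y_j|+\ell_j)^{m_j-1}/\hbar$. This is bounded for
$|y_j|\le C\max(r_j,\ell_j)$. For larger $|y_j|$ it is at most
$C|\omega_j|$, because there $|\partial_j\Phi|\ge c|y_j|^{m_j}$.

The operator $(1+i\omega_j)^{-1}(1+D_j)$ leaves $e^{i\Phi/\hbar}$ unchanged,
and we integrate by parts with it twice for each $j$. Each $D_j$ can fall on
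at most eight factors, and each factor receives at most six derivatives.
Apart from the prefactors in (\ref{eq:K}), the integral is thus at most
$\prod_jCn_j^C$ times
\begin{equation}
 \int\prod_{j=1}^k\langle\omega_j\rangle^{-2}\,dy_j
 \le C^k\prod_{j=1}^k\ell_j .
 \label{eq:fresnel}
\end{equation}
To justify this inequality, split the range of each $y_j$ with $m_j\ge2$
into the two intervals $cr_j\le\pm y_j\le Cr_j$ and the rest. This produces
at most $3^k$ regions, in which three kinds of variables occur.

(i) On the rest, (\ref{eq:G}) gives
$|\partial_j\Phi|\ge c(\mu_j+|y_j|^{m_j})$, whatever the other variables.
So $|\omega_j|$ exceeds $c|y_j|/\ell_j$ or $c(|y_j|/\ell_j)^{m_j}$,
according to which value $\ell_j$ takes. This variable yields $C\ell_j$.

(ii) If $y_j$ lies in one of the two intervals and
$r_j\le\hbar^{1/(m_j+1)}$, that interval has length at most $C\ell_j$. We
then use $\langle\omega_j\rangle\ge1$.

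(iii) The remaining variables, which include all those with $m_j=1$, range
over a product of intervals. With the others fixed, the map
$(y_j/\ell_j)\mapsto(\omega_j)$ has a tridiagonal Jacobian matrix. Each
diagonal entry has constant sign and modulus at least $c$. The other entries
are $O(\sqrt{r_ir_j})$, which is small for large $N$. By diagonal dominance
the map is injective, and its determinant has modulus at least $c^k$.
Changing variables to the $\omega_j$ completes the proof of
(\ref{eq:fresnel}).

Since $\mu_j\ge(\epsilon_{j-1}\epsilon_j)^{1/2}$, we have
$\ell_j\le\hbar^{1/2}(\epsilon_{j-1}\epsilon_j)^{-(m-1)/4m}$. Restoring the
prefactors $(\epsilon_j/\hbar)^{1/2}$ gives (\ref{eq:chain}).

Next we deduce that no state can stay near $\Gamma$ for much longer than
$mt_E$. Precisely, for $0<\delta\le1/4$ and $N$ large enough,
\begin{equation}
 \|M^T\|\to0,\qquad T=\lceil m(1+2\delta)t_E\rceil .
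 \label{eq:escape}
\end{equation}
In each itinerary we discard the partial excursions at its two ends, and
any end leg shorter than $N$. These pieces are contractions, and have
bounded length. If some leg has $n\ge(1+\delta)t_E$, Eq.~(\ref{eq:K}) bounds
its Hilbert--Schmidt norm, and so the norm of the itinerary, by
$Cn^C\hbar^{\delta/2}$. We may therefore assume that all
$\epsilon_j\ge\hbar^{5/4}$. A tangent junction then adjoins at least one
complete leg, since two end legs cannot fill the time $T$ when $m\ge2$.

Between two complete legs, (\ref{eq:G}) follows from (\ref{eq:nonres}) and
(\ref{eq:phi}), for narrow cells and large $N$. Suppose instead that a
tangent junction joins an end leg, with factor $\epsilon_e$, to a complete
leg, with factor $\epsilon_c$. If $\epsilon_c\ge C\epsilon_e$ with $C$ large,
the complete leg dominates $G_j$ and (\ref{eq:G}) holds again. Otherwise
$G_j=O(\epsilon_e)$, while $|V_j'|\ge c\epsilon_e^{1/2}$ for
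$|y_j|\ge\epsilon_e^{1/2m}$. This region is negligible, since each
integration by parts in $y_j$ gains
$\hbar\,\epsilon_e^{-(m+1)/2m}\le\hbar^{1/16}$. We then restrict $y_j$ to
$|y_j|\le2\epsilon_e^{1/2m}$, drop the end leg, and apply (\ref{eq:chain})
to what is left. The restriction reduces the Hilbert--Schmidt bound by a
factor $C\epsilon_e^{1/4m}$. The prefactor in (\ref{eq:chain}) supplies
$\epsilon_c^{(m-1)/4m}\le C\epsilon_e^{1/4m}$. Together they replace the
factor $\epsilon_e^{1/2m}$ of the dropped leg.

Now $\hbar^{-1/2}e^{-\lambda T/2m}\le\hbar^\delta$. In all cases, then, the
itinerary has norm at most $C_N\hbar^{\delta/2}\prod_jCn_j^C$, where only
$C_N$ depends on $N$. Let $J$ be the number of homoclinic orbits in
$\Gamma$. Given $\delta'>0$, choose $N$ so that
\[
 J\sum_{n\ge N-C}Cn^Ce^{-\delta'n}\le\tfrac12 .
\]
Summing a geometric series over the number of complete legs, we get
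$\|M^T\|\le C_NT^Ce^{\delta'T}\hbar^{\delta/2}$. For small $\delta'$ this
proves (\ref{eq:escape}).

To turn the escape time into a width, we record the probability that leaks
out at each step. This is a unitary dilation argument, modeled on the bound
of Haagerup and de la Harpe for nilpotent contractions \cite{HH}. Let $\psi$
be normalized and localized on $\Gamma$. Put $Q=(1-\chi^2)^{1/2}$ and
$\zeta=[(1-\chi)/(1+\chi)]^{1/2}\psi$, so that $\|\zeta\|^2=o(1/T)$.
Starting from $u_0=\psi$ and $f_0=\zeta$, define
\begin{equation}
 \begin{pmatrix}u_{t+1}\\ f_{t+1}\end{pmatrix}=
 \begin{pmatrix}\chi&Q\\ Q&-\chi\end{pmatrix}
 \begin{pmatrix}e^{-i\theta}Uu_t\\ \zeta\end{pmatrix}.
 \label{eq:dilation}
\end{equation}
The matrix is unitary and fixes $(\psi,\zeta)$. Hence
$(u_1-u_0,f_1-f_0)$ has norm $\sigma$, and the later differences obey
(\ref{eq:dilation}) with $\zeta=0$. Conservation of the norm gives
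\begin{equation}
 \sum_{t\ge0}\|f_{t+1}-f_t\|^2\le\sigma^2 .
 \label{eq:H1}
\end{equation}
By linearity, $f_t$ for $t\ge1$ is the sum of a part due to $u_0$ and a part
due to $\zeta$. The first has total weight $1-\|M^T\psi\|^2$ for $t\le T$,
and at most $\|M^T\psi\|^2$ afterwards. The second has total weight at most
$2T\|\zeta\|^2=o(1)$ for $t\le2T$.

Let $\Theta$ be the piecewise linear function on $[0,2]$ with
$\Theta(t/T)=\sqrt T\|f_t\|$. Then $\Theta(0)\to0$, and (\ref{eq:H1}) gives
$\int\Theta'^2\le T^2\sigma^2$. Along any sequence with $T\sigma$ bounded,
a subsequence of the $\Theta$ converges uniformly. By (\ref{eq:escape}), the
limit vanishes at $0$ and on $[1,2]$, and has unit $L^2$ norm. Wirtinger's
inequality $\int_0^1\Theta'^2\ge\pi^2\int_0^1\Theta^2$ yields
$\liminf T\sigma\ge\pi$. Letting $\delta\to0$ proves (I)(a).

For (I)(b) we apply the cosine window of Ref.~\cite{VS} to a trajectory that
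repeats the excursion of order $m$ many times. Let $T$ be an even integer
nearest to $m(1-\delta)t_E$. Take complete legs of lengths $n_j=q(k+j)$, or
else $n_j=q(2k-j)$, for $j=0,\ldots,k$. Here $q$ is a large fixed integer,
and $k$ is the least integer for which the total length exceeds $2T$. Then
$k$ and all the $n_j$ are of order $\sqrt{t_E}$, so that $C^k$ and
$1/\epsilon_j$ are $\hbar^{-o(1)}$.

The two orderings make the first or the second term of $G_j$ dominant. When
$m$ is even, the orbit is not blocked, so one of them makes $G_j/v$
negative. Fix $y_0=y_{k+1}=0$. For either parity of $m$,
\[
 y_j\mapsto\bigl[-G_j\,y_j^m/V'(y_j)\bigr]^{1/m},\qquad j=1,\ldots,k,
\]
maps a small cube continuously into itself. By Brouwer's theorem it has a
fixed point. This solves $\partial_j\Phi=0$, and so is a trajectory. Its
$|y_j|$ are of order $\epsilon_j^{1/m}$, so it lies within $o(1)$ of
$\Gamma$. We denote its central part by $z_t$, $|t|\le T/2$.

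This trajectory is less unstable than the PO. In the Jacobi equation
$\sum_{|i-j|\le1}\partial_i\partial_j\Phi\;\delta y_i=0$, the off-diagonal
coefficients are of exact order $\epsilon_j$, and the diagonal one is
$O(\epsilon_j^{1-1/m})$. The transfer matrix of a leg and its inverse thus
have norm at most $Ce^{\lambda n_j/m}$. Partial legs, and the change from
$(y_j,y_{j+1})$ to $(y_j,\eta_j)$, cost only $\hbar^{-o(1)}$. Therefore
\begin{equation}
 \|DF^{t'-t}(z_t)\|\le\hbar^{-o(1)}e^{\lambda|t'-t|/m}.
 \label{eq:lyap}
\end{equation}
Moreover, distinct points $z_t$ are at least $\hbar^{o(1)}$ apart. Indeed,
two points closer than a fixed power of $\hbar$ would stay close for
$C\sqrt{t_E}$ steps in both directions. They would then share the times of
their previous and next visits to ${\rm h}$, which is impossible because the
$n_j$ are all different.

Let $\phi$ be a coherent state at $z_0$. For $t\ge0$ we use the norms
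\[
 |w|_t^2=\sum_{t'=t}^{T/2}e^{-2\lambda(t'-t)/m}\,|DF^{t'-t}(z_t)w|^2 .
\]
By (\ref{eq:lyap}) they satisfy $|w|\le|w|_t\le\hbar^{-o(1)}|w|$, and also
$|DFw|_{t+1}\le e^{\lambda/m}|w|_t$. Consider the ellipses
\[
 |z-z_t|_t\le\hbar^{1/2-\delta'}e^{(\lambda/m+\delta')t}.
\]
For small $\delta'$, their axes lie between $\hbar^{(1-\delta')/2}$ and
$\hbar^{\delta/4}$. Nonlinear terms are therefore unimportant, and $F$ maps
each ellipse into the next one shrunk by $e^{-\delta'/2}$. Egorov's theorem
holds for one step with cutoffs varying on scales $\hbar^\nu$, $\nu<1/2$
\cite{Zworski}. By induction, $U^t\phi$ is negligible outside the $t$th
ellipse. The same argument applies to $t<0$.

The ellipses are well separated, so the $U^t\phi$ are orthonormal up to
negligible terms. Consequently, for every $\theta$,
\begin{equation}
 \psi=\sum_{|t|\le T/2}w_t\,e^{-i\theta t}U^t\phi,\qquad
 w_t=\cos\frac{\pi t}{T},
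 \label{eq:scar}
\end{equation}
has width $2\sin(\pi/2T)$, up to a negligible error. It is negligible
outside every neighborhood of $\Gamma$. Only $O(k)=o(T)$ of the $z_t$ lie
outside a given neighborhood of $A$, so its Husimi distribution concentrates
at $A$. Letting $\delta\to0$ slowly with $\hbar$ proves (I)(b).

Result (I) carries over to a smooth Hamiltonian $H$ with two degrees of
freedom. Let $\Gamma$ be a circuit on a regular energy shell $E_0$, whose PO
has period $\tau$ and positive multipliers. The conditions on $\Gamma$ refer
to the Poincar\'e map. We take $E=E_0+O(\hbar)$ and
$\sigma=\|(H-E)\Psi\|/\|\Psi\|$. We now call $\Psi$ localized if its weight
outside each neighborhood of $\Gamma$ is $o(|\ln\hbar|^{-2})$. Then
\emph{(I) holds with $\sigma_{\rm sc}$ given by (\ref{eq:sc}), so that the
minimal width is $\pi\hbar\lambda/(m|\ln\hbar|)$ to leading order.}

Indeed, choose a section, made of finitely many small discs, with return
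times within $\delta$ of $\tau$. This is possible because the time lag of
each homoclinic orbit can be spread over many crossings. In the flow box
$-3\delta<s<\tau+3\delta$ over the section, a locally unitary transformation
turns $H-E$ into $-i\hbar\partial_s$ \cite{Zworski}. A state becomes a
function $u(s)$ with values in the states on the section. The two ends of
the box overlap, and their identification sends a constant $\psi$ near
$s=\tau$ to the constant $U\psi$ near $s=0$. Here $U$ is the quantum
Poincar\'e map \cite{SZ}, which is unitary near $\Gamma$; we complete it to
a unitary operator in any way.

Let $\Psi$ be normalized and localized, with $\sigma=O(\sigma_{\rm sc})$.
Cutting it off to a thin tube around $\Gamma$ increases $\sigma$ by at most
$o(\sigma_{\rm sc})$, since the commutator with $H$ is of order $\hbar$ and
is supported away from $\Gamma$. By the Schwarz inequality, $u$ varies by at
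most $(\sqrt\tau+C\sqrt\delta)\sigma/\hbar$ over the flow box, and by at
most $C\sqrt\delta\,\sigma/\hbar$ over each overlap. Comparing the overlaps
in $L^2$ gives $\|u(0)-Uu(\tau)\|\le C\sqrt\delta\,\sigma/\hbar$. Also,
$\tau\|u(0)\|^2=1+O(\delta)+o(1)$, and $u(0)$ has weight
$O(|\ln\hbar|^{-2})$ away from $\Gamma$. Thus $u(0)$ is localized, and its
width for the map, at $\theta=0$, is at most
$[\tau+C\sqrt\delta+o(1)]\sigma/\hbar$. The exponent of the map is
$\lambda\tau$, so (a) follows as $\delta\to0$. For (b), take the state
$\psi$ of (\ref{eq:scar}) with $\theta=0$. Set $u=U\psi$ for $s\le3\delta$
and $u=\psi$ for $s\ge\tau-3\delta$, with a smooth and nearly linear
interpolation. The two ends match, and the resulting state has width
$[1+O(\delta)+o(1)]\hbar/\tau$ times that of $\psi$.

Finally, we return to maps and compute the oscillation for the ordinary scar
function. We now assume that $U$ has the Van Vleck form, so that leading WKB
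amplitudes are transported as half-densities, with Maslov phases only. Let
$\theta$ be the Bohr--Sommerfeld phase of $A$, let $T$ be even with $T-t_E$
bounded, and put
\begin{equation}
 g_t(x)=\pi^{-1/4}R_t^{-1/2}e^{-x^2/2R_t^2},\qquad
 R_t=\sqrt\hbar\,e^{\lambda t}.
\end{equation}
The scar function is (\ref{eq:scar}) with $\phi=g_0$, except that we trim
its far Gaussian tails, which meet infinitely many homoclinic orbits. For
$t>t_0$, with $t_0$ fixed and arbitrary, we replace $U^{\pm t}\phi$ by
$U^{\pm t_0}(\chi_0U^{\pm1})^{t-t_0}\phi$. The resulting states are called
$\phi_t$. The box cutoff $\chi_0$ has symbol $\kappa_0(x)\kappa_0(p)$, where
$\kappa_0$ is even and equals $1$ on $e^{-\lambda}$ times its support. We
write $\kappa(x)=\kappa_0(e^{-\lambda t_0}x)$.

The states $\psi$ and $U\psi$ then live on finite arcs of $W^u$ and $W^s$.
We assume that these arcs meet with finite order of contact, hence at
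finitely many homoclinic points ${\rm h}$, and let $m$ be the highest order.
The smooth part of the width, $\sigma_0$, is defined by the same
construction in the \emph{unfolded} system. This is the map (\ref{eq:nf})
extended to the whole plane, where it has no homoclinic points, and
quantized so as to agree with $U$ near $A$. We shall need
\begin{align}
 b(x)&=\kappa(x)\sum_{n\ge1}n\,g_{T/2-n}(x),\nonumber\\
 \beta(x)&=e^{-\lambda/2}b(e^{-\lambda}x)-b(x),
\end{align}
together with $\rho=\sum_{t=-\infty}^{\infty}(\cosh\lambda t)^{-1/2}$ and
$\gamma_m=|\int e^{iy^{m+1}/(m+1)}dy|>0$.

\emph{(II) As $\hbar\to0$, $\sigma_0/\sigma_{\rm sc}\to1$, and
\begin{align}
 \frac{\sigma-\sigma_0}{\sigma_0}={}&-\frac1T\sum_{\rm h}B_{\rm h}\,
  \hbar^{1/(m_{\rm h}+1)}
  \cos\Bigl(\frac{S_{\rm h}}{\hbar}-\alpha_{\rm h}\Bigr)\nonumber\\
  &+o\bigl(\hbar^{1/(m+1)}/T\bigr).
 \label{eq:osc}
\end{align}
Here $S_{\rm h}$ is the homoclinic action, $\alpha_{\rm h}$ is a constant
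phase, and}
\begin{equation}
 B_{\rm h}=\frac{2e^{\lambda/2}\gamma_{m_{\rm h}}}{\rho}\,
 \frac{|x_{\rm h}'p_{\rm h}'|^{1/2}}{|v_{\rm h}|^{1/(m_{\rm h}+1)}}\,
 \beta(x_{\rm h})\,\beta(e^\lambda p_{\rm h}).
 \label{eq:B}
\end{equation}

To derive this, apply (\ref{eq:K}) to $g_0$ in the extended coordinates
(\ref{eq:nf}), and put $p=\sqrt\hbar P$ and $x=R_tX$. By (\ref{eq:cross}) the
phase is $XP+O(t\hbar X^2P^2)$. The amplitude is
$\kappa(x)+O(t^C\sqrt\hbar\,\langle P\rangle)$. The region
$|X|>\hbar^{-\delta}$ is nonstationary in $P$, and so is negligible.
Elsewhere the Gaussian integral gives, for small $\delta$,
\begin{equation}
 e^{-i\theta t}\phi_t=\kappa g_t+O(\hbar^{1/3}),\qquad0\le t\le T/2 .
 \label{eq:packet}
\end{equation}
This holds in $L^2$, and with any fixed number of derivatives away from
$x=0$. The same formula holds for $\phi_{-t}$ in the $p$ representation. To
this accuracy, one more step $e^{-i\theta}U$ acts as a linear dilation.

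Let $\xi=(e^{-i\theta}U-1)\psi$. For $n=T/2-|t|$ we have $w_t\le\pi n/T$,
while the factor $\kappa$ changes the packet by
$O(\exp[-ce^{2\lambda n}])$. In the unfolded system, therefore,
$\psi=\sum w_tg_t$ and $\xi=\sum(w_{t-1}-w_t)g_t$, both with errors
$O(1/T)$; here $w_t=0$ for $|t|>T/2$. From
$\langle g_t|g_{t'}\rangle=[\cosh\lambda(t-t')]^{-1/2}$ we obtain
\begin{equation}
 \|\psi\|^2\sim\rho T/2,\qquad\|\xi\|^2\sim(\pi/T)^2\rho T/2 ,
 \label{eq:norms}
\end{equation}
which proves $\sigma_0\sim\pi/T$.

Now split $\psi$ and $\xi$ into the parts coming from $t\ge0$ and from
$t<0$. Each part is $U^{\pm t_0}$ applied to a state built next to the box,
so its norm is the same in the true and the unfolded systems. The overlap
of the two parts receives contributions only where the two arcs meet. That
of $A$ is again the same in both systems, and only the homoclinic points
remain.

By (\ref{eq:packet}), away from $A$ the state $\psi$ has leading amplitude
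$(\pi/T)\,b$ on each manifold. Hence $\xi$ has amplitude $(\pi/T)\beta(x)$
on $W^u$, and $-(\pi/T)e^{\lambda/2}\beta(e^\lambda p)$ on $W^s$. Near
${\rm h}$, the overlap of two such WKB states is the integral over $y$ of
their amplitudes times
\[
 |x_{\rm h}'(y)p_{\rm h}'(y)|^{1/2}\,
 e^{i[S_{\rm h}+V_{\rm h}(y)]/\hbar},
\]
with $V_{\rm h}(0)=0$, times a Maslov factor. By (\ref{eq:contact}), the
stationary point $y=0$ contributes
$\gamma_{m_{\rm h}}(\hbar/|v_{\rm h}|)^{1/(m_{\rm h}+1)}$ times a constant
phase, to leading order. Dividing twice the real part by (\ref{eq:norms}),
we find that $\|\xi\|^2$ changes by a relative amount equal to twice the
right side of (\ref{eq:osc}). The relative change of $\|\psi\|^2$ is smaller
by $O(T^{-2})$. This proves (II).

Equation (\ref{eq:osc}) has the frequencies observed in Ref.~\cite{WVBB}.
For $m=1$ it is a rigorous counterpart, for maps, of the expansion of
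Ref.~\cite{VSRBB}. Where the trimming is inactive,
$\beta=\sum_{n\ge0}g_{T/2-n}$, which has Gaussian decay. This explains why
only the primary orbits, with the smallest $|x_{\rm h}p_{\rm h}|$, are seen.
The amplitude, however, is not constant. It decreases as
$\hbar^{1/2}/|\ln\hbar|$ for crossings, and as $\hbar^{1/3}/|\ln\hbar|$ for
quadratic tangencies.

In conclusion, the homoclinic actions modulate the widths of scar functions
by an amount that vanishes semiclassically. The order of contact of the
manifolds, on the other hand, leaves a permanent signature, since it divides
the minimal width by $m$. Our proofs require smooth dynamics, and we have
not extended them to the walls and curvature jumps of the stadium. They also
leave open the exact minimum for resonant circuits, and for circuits whose
tangencies of highest order are all blocked.

\end{document}
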